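\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\oW}{\overline{W}}
\newcommand{\oE}{\overline{E}}
\newcommand{\oPhi}{\overline{\Phi}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{rmk}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{situation}[definition]{Situation}

\begin{document}
\title{Norms, pentagons and local solubility of genus one curves of degree five}
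\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A genus one normal curve of degree five is cut out by the Pfaffians of a $5\times5$ alternating matrix of linear forms. We determine the probability that a random such curve over a non-archimedean local field has a rational point. It is given by an explicit series, which sums to a single rational function of the order of the residue field, valid in all characteristics. This extends results of Bhargava--Cremona--Fisher in degrees two and three. As a consequence we obtain the proportion of these curves over $\Qb$ which have points everywhere locally. The proof attaches to each curve without rational points a canonical point of a Bruhat--Tits building.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the probability that a curve of genus one over a local field has a rational point. Consider an equation $z^2+h(x,y)z=f(x,y)$, where $h$ and $f$ are binary forms of degrees $2$ and $4$ with Haar-random coefficients in $\Zb_p$. Bhargava--Cremona--Fisher \cite{BCF21} showed that it is soluble over $\Qb_p$ with probability
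\begin{equation}\label{eq:bcf}
1-\frac{4p^7+4p^6+2p^5+p^4+3p^3+2p^2+3p+3}{8(p+1)(p^2+p+1)(p^6+p^3+1)}.
\end{equation}
Thus one rational function serves for all primes, including those at which wild ramification occurs. The same is true for plane cubics \cite{BCF16} and for curves of bidegree $(2,2)$ in $\Pb^1\times\Pb^1$ \cite{FHP21}.

All these curves are hypersurfaces. We treat the corresponding problem in degree five, where the curves are not even complete intersections. A $5\times5$ alternating matrix of linear forms in five variables has five $4\times4$ Pfaffians, and in general these define a smooth genus one curve of degree five in $\Pb^4$, see \cite{Fi08}. This $50$-dimensional space of matrices is the one used to study $5$-Selmer groups \cite{BS13}.

Let $K$ be a non-archimedean local field with ring of integers $\Oc$ and residue field of order $q$. We write $\rho(K)$ for the probability that the curve has a $K$-point, when the $50$ coefficients are Haar-random in $\Oc$.

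\begin{theorem}[\ref{thm:volume}, \ref{prop:rational}, \ref{prop:expansion}]\label{thm:main}
There is a rational function $R$ with coefficients in $\Qb$ such that $\rho(K)=R(q)$ for every non-archimedean local field $K$. It is given by the explicit series \eqref{eq:series}. As $q\to\infty$ we have
\[
1-R(q)=\frac{2\,|\GL_5(\Fb_q)|}{5\,(q^5-1)\,|\Gr(5,10)(\Fb_q)|}+q^{-10}+O(q^{-11}),
\]
and in particular $1-R(q)\sim \frac25q^{-5}$.
\end{theorem}

There is no restriction on the characteristic of $K$ or of its residue field. The series is a finite combination of generating functions of explicit rational cones, so that $R$ is effectively computable from it. We have not reduced it to a single fraction like \eqref{eq:bcf}.

\subsubsection*{Application: curves over $\Qb$}

Together with Ekedahl's sieve, Theorem \ref{thm:main} gives the following global statement, which is proved in Section \ref{sec:global}.

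\begin{theorem}\label{thm:global}
Consider the $5\times5$ alternating matrices of linear forms in five variables with integer coefficients in $[-H,H]$. As $H\to\infty$, the proportion of them which define a genus one curve with points over all completions of $\Qb$ tends to $\prod_pR(p)>0$.
\end{theorem}

\subsubsection*{Methods: norms \& pentagons}

Let $W=E=K^5$. We first show that $1-\rho(K)$ is the probability that a random alternating map $\Phi\colon\Lambda^2W\to E$ is \emph{anisotropic}, meaning that $\Phi(u,w)\ne0$ whenever $u$ and $w$ are linearly independent.

An integral model of $\Phi$ is given by a pair of lattices. We allow more generally a pair of norms on $W$ and $E$, that is, a point of the building of $\GL_5\times\GL_5$. The reduction of $\Phi$ is then a map of graded vector spaces over the residue field. The models of $\Phi$ form a convex subset of the building, and insolubility is visible at exactly one of them.

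\begin{theorem}[\ref{thm:model}, \ref{prop:pentagon}]\label{thm:introstructure}
Suppose that the curve attached to $\Phi$ is smooth.
\begin{enumerate}
\item[(a)] The map $\Phi$ is anisotropic if and only if it has a model with anisotropic reduction. This model is unique. Either it is given by a pair of lattices, or its reduction is graded by $\frac15\Zb/\Zb$ with one-dimensional pieces.
\item[(b)] In the first case the reduction of the curve is a pentagon of lines which is rotated by Frobenius.
\end{enumerate}
\end{theorem}

By uniqueness, $1-\rho(K)$ is a sum over points of the building with no over-counting. To evaluate a term of this sum one has to count the pentagons in a given position relative to a pair of flags. We reduce this count to the Bruhat decomposition of $\GL_3$.

\subsubsection*{Relation to previous work}

The densities in \cite{BCF16,BCF21,FHP21}, as well as those for quadrics \cite{BCFJK16} and cubic hypersurfaces \cite{BK24}, are found by repeatedly reducing the equation modulo $p$ and solving a recursion. We know of no earlier determination of the density in degree five.

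Minimal integral models of genus one curves were studied by Cremona--Fisher--Stoll \cite{CFS10} in degree at most four and by Fisher \cite{Fi13} in degree five. The graded case of Theorem \ref{thm:introstructure}(a) corresponds to Fisher's \emph{critical models}, and the existence statement is close to his results. We give an independent proof, along with the uniqueness statement on which the counting rests.

Choosing a model by optimising over weights goes back to Moy--Prasad \cite{MP94} and Koll\'ar \cite{Ko97}. The technique of computing a $p$-adic volume by summing over points of a building, viewed as twisted integral points of a quotient stack, appears in work of Groechenig--Wyss--Ziegler \cite{GWZ24}. The case needed here is elementary and is proved directly.

The spaces of alternating forms in Proposition \ref{prop:pentagon} are of the kind constructed by Delsarte--Goethals \cite{DG75}. For $q=2$ that proposition amounts to the known classification of quadratic almost perfect nonlinear functions in dimension five \cite{BL08}.

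\section{Norms and models}

Throughout, $v$ is the normalised valuation of $K$, $\varpi$ is a uniformiser, $k=\Fb_q$ is the residue field and $t=q^{-1}$. We put $(t)_m=\prod_{i=1}^m(1-t^i)$.

\subsection{From Pfaffians to alternating maps}

For a five-dimensional subspace $N\subset\Lambda^2W$ let $C_N=\Gr(2,W)\cap\Pb(N)$. The Grassmannian has dimension $6$, degree $5$ and canonical bundle $\Oc(-5)$. So for $N$ in a dense Zariski-open set, $C_N$ is a smooth, geometrically connected curve of genus one and degree five.

An alternating matrix of linear forms is a linear map $K^5\to\Lambda^2W$. If this map is injective with image $N$, then the Pfaffians cut out $C_N$. The image of a Haar-random integral matrix is distributed according to the unique $\GL_{10}(\Oc)$-invariant probability measure on $\Gr(5,10)(K)$. The same holds for the kernel of a Haar-random map $\Phi\colon\Lambda^2\Oc^5\to\Oc^5$. The $K$-points of $C_{\ker\Phi}$ are the planes $\langle u,w\rangle$ with $\Phi(u,w)=0$. Hence
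\begin{equation}\label{eq:kernel}
1-\rho(K)=\operatorname{Prob}(\Phi\text{ is anisotropic}).
\end{equation}
Outside a set of measure zero we are in the following situation.

\begin{situation}\label{sit}
The map $\Phi\colon\Lambda^2W\to E$ is surjective and has coefficients in $\Oc$, and $C=C_{\ker\Phi}$ is a smooth curve.
\end{situation}

\subsection{Norms}

We write norms additively. Thus a \emph{norm} on a finite-dimensional $K$-vector space $V$ is a function of the form
\[
x\Big(\sum c_ie_i\Big)=\min_i\big(v(c_i)+\mu_i\big)
\]
for some basis $(e_i)$, which is then called \emph{orthogonal}, and some $\mu_i\in\Rb$. By Goldman--Iwahori \cite{GI63}, the restriction of a norm to a subspace is a norm, and any two norms have a common orthogonal basis.

For $a\in\Rb$ let $\overline V_a=\{x\ge a\}/\{x>a\}$. Identifying $\overline V_a$ with $\overline V_{a+1}$ by means of $\varpi$, we obtain an $\Rb/\Zb$-graded $k$-vector space $\overline V$ of the same dimension as $V$. Every non-zero vector has a non-zero homogeneous class in $\overline V$. A family of vectors is an orthogonal basis if and only if their classes form a basis of $\overline V$.

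Every norm $x$ on $K^5$ has an orthogonal basis which is a basis of $\Oc^5$. We order it so that $\mu_1\le\dots\le\mu_5$ and call $\mu$ the \emph{position} of $x$. It depends only on $x$, since it lists the jumps of the filtration induced by $x$ on $\Oc^5/\varpi\Oc^5$. We put
\[
\langle\mu\rangle=\frac{(t)_5}{\prod_a(t)_{m_a}},
\]
where the $m_a$ are the multiplicities of the distinct entries of $\mu$.

\begin{lemma}\label{lem:count}
The number of norms on $K^5$ of position $\mu$ is $\langle\mu\rangle\,q^{\sum_{i<j}\lceil\mu_j-\mu_i\rceil}$.
\end{lemma}
\begin{proof}
These norms form one orbit of $\GL_5(\Oc)$, a group of additive Haar measure $(t)_5$. The stabiliser is defined by $v(g_{ij})\ge\mu_j-\mu_i$. An integral matrix with this property is block triangular modulo $\varpi$, so it is invertible exactly when its diagonal blocks are. The stabiliser therefore has measure $t^{\sum_{i<j}\lceil\mu_j-\mu_i\rceil}\prod_a(t)_{m_a}$.
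\end{proof}

\subsection{Anisotropic models}

\begin{definition}
A \emph{model} of $\Phi$ is a pair of norms $x$ on $W$ and $y$ on $E$ such that
\[
y(\Phi(u,w))\ge x(u)+x(w)\qquad\text{for all }u,w\in W.
\]
We identify $(x,y)$ with $(x+c,y+2c)$ for $c\in\Rb$. A model induces a graded map $\oPhi\colon\Lambda^2\oW\to\oE$, its \emph{reduction}. The model is \emph{anisotropic} if $\oPhi$ is surjective and $\oPhi(u,w)\ne0$ for all linearly independent homogeneous $u,w\in\oW$.
\end{definition}

Take orthogonal bases $(e_i)$ and $(f_r)$, put $\mu_i=x(e_i)$ and $\eta_r=y(f_r)$, and write $\Phi(e_i,e_j)=\sum_r\varphi_{ij}^rf_r$. Then $(x,y)$ is a model if and only if
\begin{equation}\label{eq:model}
v(\varphi_{ij}^r)\ge\mu_i+\mu_j-\eta_r\qquad\text{for all }i<j\text{ and all }r.
\end{equation}
We call a coefficient \emph{tight} if equality holds. The matrix of $\oPhi$ consists of the leading terms of the tight coefficients, and of zeros elsewhere.

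The kernel of $\oPhi$ is graded. Hence the reduction of an anisotropic model is injective on $u\wedge\oW$ for every homogeneous $u$. It is also injective on $\Lambda^2S$ for every graded subspace $S$ of dimension three, since a non-zero homogeneous element of $\Lambda^2S$ is decomposable and defines a graded plane.

\begin{theorem}\label{thm:model}
Assume that we are in Situation \ref{sit}. Then $C(K)=\emptyset$ if and only if $\Phi$ has an anisotropic model. This model is unique, and it can be normalised to be of one of the following two types.
\begin{enumerate}
\item[(I)] The spaces $\oW$ and $\oE$ are concentrated in degree $0$.
\item[(II)] Each of $\oW$ and $\oE$ has a one-dimensional piece in every degree in $\frac15\Zb/\Zb$.
\end{enumerate}
\end{theorem}

Every plane in $W$ has an orthogonal basis, so the existence of an anisotropic model implies $C(K)=\emptyset$. The other assertions are proved in the next two subsections.

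\subsection{Proof of Theorem \ref{thm:model}: existence}

We begin with a form of Hensel's lemma. A line in the reduction of $C$ need not contain a smooth homogeneous point, so we allow its generic point as well.

\begin{lemma}\label{lem:hensel}
Consider a model of $\Phi$ and independent homogeneous vectors $w_1,w_2,w_3\in\oW$. Let $w$ be either $w_2$ or $w_2+zw_3$, where $z$ is an indeterminate. Suppose that $\oPhi(w_1,w)=0$, and that $\oPhi(w_1,\oW)$ and $\oPhi(w,\oW)$ together span $\oE\otimes k(z)$. Then $C(K)\ne\emptyset$.
\end{lemma}
\begin{proof}
Choose orthogonal bases such that $e_1,e_2,e_3$ lift $w_1,w_2,w_3$. Consider the equation
\[
\Phi\Big(e_1+\sum_{j\ge3}a_je_j,\ e_2+ze_3+\sum_{j\ge3}b_je_j\Big)=0,
\]
where $ze_3$ is omitted if $w=w_2$. The two arguments are always independent. The five components $F_r$ are polynomials over $K[z]$ in the six unknowns $X=(a_j,b_j)$. Put
\[
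\zeta=\mu_2-\mu_3,\qquad \lambda(a_j)=\mu_1-\mu_j,\qquad\lambda(b_j)=\mu_2-\mu_j,\qquad\theta_r=\mu_1+\mu_2-\eta_r,
\]
and say that a term $cz^nX^\alpha$ of $F_r$ has \emph{excess} $v(c)+n\zeta+\alpha\cdot\lambda-\theta_r$. By \eqref{eq:model} all excesses are non-negative, and the terms of excess zero give the same equation for $\oPhi$.

By the first hypothesis there is $\gamma>0$ such that all terms with $\alpha=0$ have excess at least $\gamma$. By the second, the linear part of the reduced system has rank five. So we may set one unknown equal to zero in such a way that the Jacobian determinant $J(z)=\sum J_nz^n$ of the remaining system at $X=0$ satisfies
\[
\min_n\big(v(J_n)+n\zeta\big)=\sum_r\theta_r-\sum\lambda,
\]
the last sum being over the five remaining unknowns.

Let $\ell$ be a large prime and $L=K(\varpi^{1/\ell})$. Move $\zeta$, the $\lambda$'s and the $\theta_r$ by $O(1/\ell)$ into $\frac1\ell\Zb$, taking $\zeta\notin\Zb$ and lowering the $\theta_r$ enough to keep all excesses non-negative. Substitute $z=\varpi^\zeta$, replace each unknown by $\varpi^{\lambda}$ times itself, and divide $F_r$ by $\varpi^{\theta_r}$. The new system is integral over $L$, and its constant terms have valuation at least $\gamma-O(1/\ell)$. Since $\deg J<\ell$, the terms of $J(\varpi^\zeta)$ have distinct valuations. Hence the new Jacobian determinant has valuation $O(1/\ell)$.

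For large $\ell$ the constant terms have more than twice the valuation of the Jacobian determinant, and Hensel's lemma gives a point of $C(L)$. Thus $C$ has a $K$-rational divisor of degree $\ell$, as well as one of degree $5$. It therefore has one of degree $1$, and Riemann--Roch gives a $K$-point.
\end{proof}

For the rest of this subsection we assume that $C(K)=\emptyset$. For a norm $x$ with orthogonal basis $(e_i)$, the number $\vol(x)=\sum_ix(e_i)-v(\det(e_1,\dots,e_5))$ does not depend on the basis. We put
\[
D(x,y)=2\vol(x)-\vol(y).
\]

\begin{lemma}
The function $D$ attains a maximum on the set of models of $\Phi$.
\end{lemma}
\begin{proof}
The map $\Phi$ is surjective, and it is injective on every $u\wedge W$. By compactness of $\GL_5(\Oc)$ there is therefore a constant $c$ with the following property. For all bases $(e_i)$ and $(f_r)$ of $\Oc^5$, the matrix $(\varphi_{i5}^r)_{i,r}$ has a $4\times4$ minor of valuation at most $c$, and some $\varphi_{ij}^1$ has valuation at most $c$. For a model of position $(\mu,\eta)$, the inequalities \eqref{eq:model} now give
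\[
c\ge4\mu_5+\mu_1+\dots+\mu_4-(\eta_2+\dots+\eta_5),\qquad c\ge\mu_1+\mu_2-\eta_1.
\]
Adding them, we get $2c\ge D+2\mu_5-\mu_3-\mu_4\ge D$.

For fixed bases of $\Oc^5$, maximising $D$ subject to \eqref{eq:model} is a bounded linear programme. Its constants are integers and its matrix belongs to a fixed finite list. Its value is thus attained and lies in $\frac1M\Zb$, with $M$ independent of the bases. So there is a largest value.
\end{proof}

We call a model \emph{maximal} if it maximises $D$.

\begin{construction}\label{con:move}
Take a model and a graded subspace $S\subset\oW$. Choose orthogonal bases whose classes are adapted to $S$ and to $\oPhi(S,S)\subset\oPhi(S,\oW)$. Raise $\mu_i$ by $\delta$ for the basis vectors in $S$. Raise $\eta_r$ by $2\delta$ for the basis vectors in $\oPhi(S,S)$, and by $\delta$ for the other basis vectors in $\oPhi(S,\oW)$.

The tight inequalities in \eqref{eq:model} remain true, and for small $\delta>0$ the others remain strict. We obtain a new model, and $D$ changes by $\delta\big(2\dim S-\dim\oPhi(S,\oW)-\dim\oPhi(S,S)\big)$.
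\end{construction}

Consequently a maximal model satisfies
\begin{equation}\label{eq:semistable}
\dim\oPhi(S,\oW)+\dim\oPhi(S,S)\ge2\dim S
\end{equation}
for all graded $S$. Taking $S=\oW$ shows that its reduction is surjective.

\begin{proposition}
Every maximal model is anisotropic.
\end{proposition}
\begin{proof}
Suppose that $\oPhi(U,U)=0$ for a graded plane $U$. The space $E'=\oPhi(U,\oW)$ has dimension at most four by Lemma \ref{lem:hensel}, and at least four by \eqref{eq:semistable}. So Construction \ref{con:move} with $S=U$ produces another maximal model, and we pass to that model. Listing the coefficients which are still tight, we find graded decompositions $\oW=U\oplus W'$ and $\oE=E'\oplus E''$ such that $\oPhi$ is the sum of two maps
\[
\psi\colon U\otimes W'\to E',\qquad\beta\colon\Lambda^2W'\to E''.
\]
Both are surjective. Thus $\beta$ is a non-zero alternating form on the three-dimensional space $W'$. Choose a homogeneous basis $w_1,w_2,w_3$ of $W'$ with $w_1$ in the radical of $\beta$. Then $\oPhi(w_1,\oW)=\psi(U,w_1)$, and this space has dimension two by \eqref{eq:semistable}.

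For $w=w_2+zw_3$ we have $\oPhi(w_1,w)=0$, and $\beta(w,W')$ spans $E''$. By Lemma \ref{lem:hensel}, the pencil of maps
\[
\psi(\,\cdot\,,w)\colon U\longrightarrow E'/\psi(U,w_1)
\]
between two-dimensional spaces must therefore have identically vanishing determinant. The members of such a pencil either have their images in a common line, or have a common kernel vector. The first case contradicts the surjectivity of $\psi$. In the second case the common kernel is graded, so there is a non-zero homogeneous $u\in U$ with $\psi(u,W')\subset\psi(U,w_1)$. For $S=\langle u,w_1\rangle$ the left-hand side of \eqref{eq:semistable} is then at most $2+1$, which is again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:model}: uniqueness and types}

\begin{lemma}
The map $\Phi$ has at most one anisotropic model.
\end{lemma}
\begin{proof}
Let $(x,y)$ and $(x',y')$ be two of them. Choose common orthogonal bases, ordered so that the numbers $a_i=x'(e_i)-x(e_i)$ and $b_r=y'(f_r)-y(f_r)$ are weakly increasing. If $\varphi_{ij}^r$ is tight for $(x,y)$, then \eqref{eq:model} for $(x',y')$ gives $b_r\ge a_i+a_j$. The first reduction is surjective, and it is injective on $e_5\wedge\langle e_j,\dots,e_4\rangle$. Hence
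\[
b_1\ge a_1+a_2,\qquad b_{j+1}\ge a_j+a_5\quad(1\le j\le4).
\]
Exchanging the two models gives $b_5\le a_4+a_5$ and $b_j\le a_1+a_{j+1}$. In particular
\[
a_1+a_5\le b_2\le a_1+a_3,\qquad a_3+a_5\le b_4\le a_1+a_5.
\]
So all $a_i$ are equal to some $c$, and then $2c\le b_1\le b_5\le2c$.
\end{proof}

\begin{lemma}
An anisotropic model is of type (I) or (II).
\end{lemma}
\begin{proof}
Let $m$ be the largest dimension of a graded piece of $\oW$, and normalise so that it occurs in degree $0$. If $m=5$, then surjectivity of $\oPhi$ gives type (I).

Suppose that $m<5$. For every degree $d\ne0$ of $\oW$, pairing $\oW_0$ with a vector of degree $d$ shows that $\dim\oE_d\ge m$. If $m\ge3$, then also $\dim\oE_0\ge3$, which is impossible. Let $m=2$. Three distinct non-zero degrees would give $\dim\oE\ge6$, so the degrees of $\oW$ are $0,0,d,d,d'$. But then $\oE_d$, $\oE_{d'}$ and $\oE_{d+d'}$ are three distinct pieces of dimension at least two, which is impossible as well.

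Thus $\oW$ has five distinct degrees $a_1,\dots,a_5$. All ten sums $a_i+a_j$ with $i<j$ are degrees of $\oE$, and two pairs with the same sum are disjoint. So $\oE$ has five distinct degrees, each arising from exactly two disjoint pairs. Let $A$ and $B$ be the sums of the degrees of $\oW$ and $\oE$. Let $b_i$ be the degree of $\oE$ which is not of the form $a_i+a_j$ with $j\ne i$. Then $2b_i=A-a_i$ and $B=b_i+A+3a_i$. It follows that $5a_i=2B-3A$ is independent of $i$, which gives type (II).
\end{proof}

\section{Anisotropic maps over finite fields}

In this section $W$ and $E$ are five-dimensional vector spaces over $k$. We write $k_n$ for the extension of $k$ of degree $n$ and $\Fr$ for the Frobenius.

\subsection{Pentagons}

Call a subspace $N\subset\Lambda^2W$ \emph{anisotropic} if it contains no non-zero decomposable vector.

\begin{proposition}\label{prop:pentagon}
Let $N\subset\Lambda^2W$ be anisotropic of dimension at least five.
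\begin{enumerate}
\item[(i)] We have $\dim N=5$, and $\dim(N\cap\Lambda^2H)=1$ for every hyperplane $H\subset W$.
\item[(ii)] There are $\tau\in\{\Fr,\Fr^2\}$ and $u\in W\otimes k_5$ such that the vectors $u_i=\tau^iu$, for $i\in\Zb/5$, form a basis, and $N\otimes k_5$ is spanned by the $u_i\wedge u_{i+1}$.
\item[(iii)] The annihilator $N^\perp\subset\Lambda^2W^\vee$ is anisotropic.
\end{enumerate}
The number of such subspaces is $\dfrac{2\,|\GL_5(k)|}{5(q^5-1)}$.
\end{proposition}
\begin{proof}
(i) Suppose first that $\dim N=5$. A non-zero element of $N$ has rank four, so it lies in $\Lambda^2H$ for a unique hyperplane $H$. This defines a map $\Pb(N)(k)\to\Pb(W^\vee)(k)$, which is surjective because $5+6>10$. The two sets have the same size, so the map is bijective. If $\dim N>5$, we get a contradiction by applying this to a five-dimensional subspace of $N$ containing a plane of $N\cap\Lambda^2H$.

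(ii) Let $X=\Gr(2,W)\cap\Pb(N)$. A $k_2$-point of $X$ and its conjugate would span a two-dimensional subspace of $N$ inside some $\Lambda^2H$, contrary to (i). So $N\otimes k_2$ is anisotropic. By induction $X$ has no point over any $k_{2^n}$. By the Lang--Weil estimate, no Frobenius orbit of geometric irreducible components of $X$ has length a power of $2$, including $2^0$.

The degrees of these components add up to at most $\deg\Gr(2,W)=5$, by B\'ezout's inequality \cite[Example 8.4.2]{Fu98}. Hence they form a single orbit of $m$ linear spaces, with $m\in\{3,5\}$. Moreover $X$ is geometrically connected, being the intersection of an irreducible projective variety of dimension six with five hyperplanes \cite[Th\'eor\`eme 7.1]{Jo83}. So a component $Y$ meets $\tau Y$ for some $\tau\in\{\Fr,\Fr^2\}$. Note that $\tau$ generates the Galois group of $k_m/k$.

The linear space $Y\cap\tau Y$ has a $k_m$-point, which corresponds to a plane $P\subset W\otimes k_m$. The planes $P$ and $\tau P$ are distinct. They lie on a line of the Grassmannian contained in $\tau Y$, so $P\cap\tau P=\langle u\rangle$ for some $u\ne0$. Both $u$ and $\tau u$ lie in $\tau P$. They are independent, since otherwise $\langle u\rangle$ would be defined over $k$ and $N$ would meet $u\wedge W$.

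Thus $u\wedge\tau u\in N\otimes k_m$. Its conjugates span a subspace defined over $k$, of dimension at least two because $X(k)=\emptyset$. By (i), the conjugates of $u$ cannot lie in a hyperplane. So $m=5$, and (ii) follows.

Conversely, let $N$ be as in (ii). The Pl\"ucker relations for $\sum c_i\,u_i\wedge u_{i+1}$ are $c_ic_{i+2}=0$, so $X$ is a pentagon of lines. For a $k$-rational vector the $c_i$ are conjugate, so $N$ is anisotropic. The space $N^\perp$ is spanned by the $u_i^\vee\wedge u_{i+2}^\vee$. It is thus of the same form, which proves (iii).

The vertices of the pentagon determine the five lines $\langle u_i\rangle$, and its edges determine $\tau$. There are $|\GL_5(k)|$ vectors $u$ with independent conjugates and two choices for $\tau$. Each $N$ arises from $5(q^5-1)$ of these pairs.
\end{proof}

\subsection{Pentagons and flags}

Let $\mu,\eta\in\Zb^5$ be weakly increasing. We use the notation
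\[
\mu_{ij}=\mu_i+\mu_j,\qquad h(c)=\#\{r:\eta_r\le c\}.
\]
We put $[n]=(q^n-1)/(q-1)$ for $n\ge0$ and $[n]=0$ for $n<0$, and $[n]!=[1][2]\cdots[n]$.

\begin{definition}\label{def:a}
Let $s_1=\mu_{12}$, $s_2=\mu_{13}$ and $s_3=\min(\mu_{14},\mu_{23})$. Let $(\nu,s_4,s_5)$ run through the rows of the following table, whose first column is explained in the proof below.
\[
\begin{array}{l|c|l|l}
\text{relative position}&\nu&s_4&s_5\\\hline
P'=P,\ L'=L&1&\min(\mu_{15},\mu_{24})&\min(\mu_{25},\mu_{34})\\
P'\ne P,\ L'=L&q&\min(\mu_{15},\mu_{24})&\min(\mu_{34},\max(\mu_{15},\mu_{24}))\\
P'=P,\ L'\ne L&q&\min(\mu_{15},\max(\mu_{14},\mu_{23}))&\min(\mu_{25},\mu_{34})\\
P'\in L,\ P\notin L'&q^2&\min(\mu_{15},\max(\mu_{14},\mu_{23}))&\min(\mu_{34},\max(\mu_{15},\mu_{23}))\\
P'\notin L,\ P\in L'&q^2&\min(\mu_{15},\max(\mu_{14},\mu_{23}))&\mu_{24}\\
P'\notin L,\ P\notin L'&q^3&\min(\mu_{15},\max(\mu_{14},\mu_{23}))&\min(\mu_{24},\max(\mu_{15},\mu_{23}))
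\end{array}
\]
We define
\[
a(\mu,\eta)=\frac{2\,|\GL_5(\Fb_q)|^2}{5(q^5-1)}\cdot\frac{q^{-\sum_{i<j}h(\mu_{ij})}}{[3]!\,[5]!}\sum_{\text{rows}}\nu\prod_{m=1}^5\big[h(s_m)-m+1\big].
\]
\end{definition}

\begin{proposition}\label{prop:flags}
Fix bases $(e_i)$ of $W$ and $(f_r)$ of $E$. Among the linear maps $\Psi\colon\Lambda^2W\to E$ satisfying
\begin{equation}\label{eq:shape}
\Psi(e_i,e_j)\in\langle f_1,\dots,f_{h(\mu_{ij})}\rangle\qquad\text{for all }i<j,
\end{equation}
the proportion of anisotropic ones is $a(\mu,\eta)$.
\end{proposition}
\begin{proof}
Let $W_\bullet$ and $E_\bullet$ be the complete flags defined by the two bases. Let $\Lambda_c$ be the span of the $e_i\wedge e_j$ with $\mu_{ij}\le c$. It depends only on $W_\bullet$, and \eqref{eq:shape} says that $\Psi(\Lambda_c)\subset E_{h(c)}$ for all $c$.

There are $q^{\sum h(\mu_{ij})}$ maps satisfying \eqref{eq:shape}. By Proposition \ref{prop:pentagon} there are $2|\GL_5(k)|^2/(5(q^5-1))$ anisotropic maps altogether. By double counting, it suffices to show that a \emph{fixed} anisotropic $\Psi$ satisfies \eqref{eq:shape}, for a uniformly random pair of flags, with probability
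\begin{equation}\label{eq:flagprob}
\sum_{\text{rows}}\frac{\nu}{[3]!}\cdot\frac{\prod_m[h(s_m)-m+1]}{[5]!}.
\end{equation}

\emph{The flag in $E$.} Fix $W_\bullet$, and let $s_m$ be the least $c$ with $\dim\Psi(\Lambda_c)\ge m$. Choose a complete flag $E'_\bullet$ refining the chain $\Psi(\Lambda_c)$. The condition on $E_\bullet$ is that $E'_m\subset E_{h(s_m)}$ for all $m$. To find its probability we may instead fix $E_\bullet$ and choose $E'_1,E'_2,\dots$ in turn. There are $[h(s_m)-m+1]$ choices for $E'_m$. This gives the second factor in \eqref{eq:flagprob}, and it remains to find the distribution of the $s_m$.

\emph{The flag in $W$.} Fix $W_1\subset W_4$, and let $N=\ker\Psi$. By Proposition \ref{prop:pentagon}, the space $N\cap\Lambda^2W_4$ is spanned by one vector $\omega=\sum\omega_{ij}\,e_i\wedge e_j$. Dually, the forms in $N^\perp$ whose radical contains $W_1$ are the multiples of one form $\xi$. Both have rank four. So the image of $\omega$ in $\Lambda^2(W_4/W_1)$ is non-zero, and it defines a line $L$ in the projective plane $\Pb(W_4/W_1)$. The form induced by $\xi$ on $W_4/W_1$ is also non-zero, and its radical is a point $P$. Since $\xi(\omega)=0$, we have $P\in L$.

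The choice of $W_2\subset W_3$ is that of a second flag $P'\in L'$ in this plane. The table lists its six possible positions relative to $P\in L$, and $\nu$ is the number of flags in each position. The total number of flags is $[3]!$.

Order the pairs $ij$ componentwise. Write $\Lambda(ij)$ for the span of the $e_a\wedge e_b$ with $ab\le ij$, and $\Lambda(ij,i'j')=\Lambda(ij)+\Lambda(i'j')$. Every $\Lambda_c$ is a sum of such spaces. The map $\Psi$ is injective on $\Lambda(15)=e_1\wedge W$ and on $\Lambda(23)=\Lambda^2W_3$. This gives the stated values of $s_1,s_2,s_3$.

The map $\Psi$ has rank at least four on $\Lambda(15)$, and on $\Lambda(24)\subset\Lambda^2W_4$. The only possible $\Lambda_c$ of dimension at least four which contains neither of these is $\Lambda(14,23)$. On this space
\[
\operatorname{rk}\Psi=4\iff(\omega_{24},\omega_{34})\ne0\iff L'\ne L.
\]
This gives the column $s_4$.

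Finally, $\Psi$ is surjective on $\Lambda(34)=\Lambda^2W_4$. It is also surjective on $\Lambda(25)$, whose annihilator $\Lambda^2(W_2^\perp)$ consists of decomposable forms and so meets $N^\perp$ trivially. There are three possible $\Lambda_c$ of dimension at least five which contain neither of these, and $\Psi$ is surjective
\begin{align*}
\text{on }\Lambda(24)&\iff\omega_{34}\ne0\iff P'\notin L,\\
\text{on }\Lambda(15,23)&\iff\xi(e_2,e_3)\ne0\iff P\notin L',\\
\text{on }\Lambda(15,24)&\iff(\xi(e_2,e_3),\xi(e_2,e_4))\ne0\iff P'\ne P.
\end{align*}
In the last two lines we used that a form in $N^\perp$ vanishing on $\Lambda(15)$ is a multiple of $\xi$. This gives the column $s_5$.
\end{proof}

\section{The probability of solubility}

\subsection{Volume formula}

Let $\mathcal P_{\rm I}$ be the set of pairs $(\mu,\eta)$ of weakly increasing elements of $\Zb^5$ with $\mu_1=0$. Let $\mathcal P_{\rm II}$ be the set of pairs $(\mu,\eta)$ of increasing elements of $(\frac15\Zb)^5$ with $\mu_1=0$, such that each of $\mu$ and $\eta$ represents all five classes modulo $\Zb$, and no $\mu_{ij}-\eta_r$ with $i<j$ is a negative integer. Put
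\[
\varepsilon(\mu,\eta)=\sum_{i<j}\sum_r\max\big(0,\lceil\mu_{ij}-\eta_r\rceil\big)-\sum_{i<j}\lceil\mu_j-\mu_i\rceil-\sum_{r<s}\lceil\eta_s-\eta_r\rceil.
\]

\begin{theorem}\label{thm:volume}
For every non-archimedean local field $K$ we have $1-\rho(K)=S_{\rm I}+S_{\rm II}$, where
\begin{equation}\label{eq:series}
S_{\rm I}=\sum_{(\mu,\eta)\in\mathcal P_{\rm I}}\langle\mu\rangle\langle\eta\rangle\,a(\mu,\eta)\,t^{\varepsilon(\mu,\eta)},\qquad
S_{\rm II}=(t)_5^2\sum_{(\mu,\eta)\in\mathcal P_{\rm II}}t^{\varepsilon(\mu,\eta)}.
\end{equation}
\end{theorem}
\begin{proof}
We normalise pairs of norms $(x,y)$ by $\mu_1=0$. By \eqref{eq:kernel} and Theorem \ref{thm:model}, the number $1-\rho(K)$ is the sum, over all such pairs of type (I) or (II), of the probability that $(x,y)$ is an anisotropic model of $\Phi$.

Fix $(x,y)$, of position $(\mu,\eta)$. In orthogonal bases of $\Oc^5$ the coefficients $\varphi_{ij}^r$ are independent and Haar-random. By \eqref{eq:model}, the pair is a model with probability
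\[
t^{\sum\max(0,\lceil\mu_{ij}-\eta_r\rceil)}.
\]
Conditionally on this event the coefficients of $\oPhi$ are independent. The coefficient with indices $i,j,r$ is uniform in $k$ if $\mu_{ij}-\eta_r\in\Zb_{\ge0}$, and it is zero otherwise.

In type (I), the map $\oPhi$ is thus uniform among the maps satisfying \eqref{eq:shape}. It is anisotropic with probability $a(\mu,\eta)$ by Proposition \ref{prop:flags}, and it is then surjective by Proposition \ref{prop:pentagon}(i).

In type (II), each pair $ij$ has exactly one index $r$ with $\mu_{ij}-\eta_r\in\Zb$. The model is anisotropic if and only if the ten corresponding coefficients of $\oPhi$ are non-zero. This has probability $(1-t)^{10}$ if $(\mu,\eta)\in\mathcal P_{\rm II}$, and zero otherwise. Here $\langle\mu\rangle\langle\eta\rangle(1-t)^{10}=(t)_5^2$.

We conclude by counting the pairs of each position with Lemma \ref{lem:count}.
\end{proof}

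\begin{rmk}
A model of type (II) stays anisotropic over every unramified extension. In type (I) the pentagon has smooth points over $k_5$, and these lift. Thus $S_{\rm II}$ is the probability that the curve has no point over any unramified extension of $K$.
\end{rmk}

\subsection{Rationality}

\begin{proposition}\label{prop:rational}
Each of $S_{\rm I}$ and $S_{\rm II}$ is the value at $q$ of a rational function with coefficients in $\Qb$ which does not depend on $K$.
\end{proposition}
\begin{proof}
Divide $\mathcal P_{\rm I}$ and $\mathcal P_{\rm II}$ according to the classes of all entries modulo $\Zb$, and according to the signs of all the linear forms
\[
\mu_i-\mu_j,\qquad\eta_r-\eta_s,\qquad\mu_{ij}-\mu_{i'j'},\qquad\mu_{ij}-\eta_r.
\]
This gives finitely many pieces, independent of $K$. Each piece is the intersection of a lattice coset with a relatively open rational polyhedral cone. On each piece $\varepsilon$ is an integer-valued affine function, and the coefficient of $t^\varepsilon$ is a fixed rational function of $q$.

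Discard the pieces which are empty or have coefficient identically zero. On any other piece the coefficient is positive for some prime power $q$. For this $q$ the sum of $t^\varepsilon$ over the piece converges, since \eqref{eq:series} has non-negative terms and total at most $1$. Hence the linear part of $\varepsilon$ is positive on every non-zero rational vector in the closure of the cone.

Subdivide the cone into relatively open rational simplicial cones. Over each of them the sum of $t^\varepsilon$ is a Laurent polynomial in $t$ divided by a product of factors $1-t^n$ with $n>0$. This identity holds for all $0<t<1$.
\end{proof}

We may therefore define $R$ by $R(q)=1-S_{\rm I}-S_{\rm II}$.

\subsection{The leading terms}

The following proposition completes the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:expansion}
As $q\to\infty$ we have
\[
S_{\rm I}=\frac{2\,|\GL_5(\Fb_q)|}{5\,(q^5-1)\,|\Gr(5,10)(\Fb_q)|}+O(t^{14}),\qquad S_{\rm II}=t^{10}+O(t^{11}).
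\]
\end{proposition}
\begin{proof}
Every non-zero term of \eqref{eq:series} satisfies
\begin{equation}\label{eq:bounds}
\eta_1\le\mu_{12},\qquad\eta_2\le\mu_{13},\qquad\eta_3\le\mu_{14},\mu_{23},\qquad\eta_4\le\mu_{15},\mu_{24},\qquad\eta_5\le\mu_{25},\mu_{34}.
\end{equation}
Indeed, $\oPhi$ maps $\Lambda(ij)$ into the span of the $f_r$ with $\eta_r\le\mu_{ij}$, so it is enough to bound the ranks of these restrictions from below. In type (I) this was done in the proof of Proposition \ref{prop:flags}. In type (II) the map is again injective on $\Lambda(15)$ and $\Lambda(23)$. It is surjective on $\Lambda(34)$ and $\Lambda(25)$, because each degree of $\oE$ arises from two disjoint pairs. It therefore has rank at least four on $\Lambda(24)$.

\emph{Type (I).} There is an anisotropic model with $\mu=0$ exactly when the reduction of $\ker\Phi$ in $\Gr(5,10)(k)$ is anisotropic. In that case $y$ is given by the lattice $\Phi(\Lambda^2\Oc^5)$. This reduction is uniformly distributed, so by Proposition \ref{prop:pentagon} the terms with $\mu=0$ add up to the stated main term.

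For the other terms, let $\delta_r\ge0$ be the average of the upper bounds for $\eta_r$ in \eqref{eq:bounds}, minus $\eta_r$. In the first sum defining $\varepsilon$, keep for each $r$ only the pairs $ij$ which are greater than or equal to a pair occurring in the bound for $\eta_r$. There are $10,9,8,6,4$ of these. We obtain
\begin{align*}
\varepsilon&\ge14\mu_1+15(\mu_2+\mu_3+\mu_4+\mu_5)-6\eta_1-7\eta_2-8(\eta_3+\eta_4+\eta_5)\\
&=7(\mu_5-\mu_1)+3(\mu_4-\mu_2)+6\delta_1+7\delta_2+8(\delta_3+\delta_4+\delta_5).
\end{align*}
If $\mu_5\ge2$, then $\varepsilon\ge14$. Moreover
\[
2(\delta_3+\delta_4+\delta_5)\ge|\mu_{14}-\mu_{23}|+|\mu_{15}-\mu_{24}|+|\mu_{25}-\mu_{34}|.
\]
For $\mu=(0,0,0,0,1)$, $(0,0,0,1,1)$, $(0,0,1,1,1)$, $(0,1,1,1,1)$ this gives $\varepsilon\ge15,14,14,15$ respectively. The same lower bound shows that the number of non-zero terms with $\varepsilon\le n$ grows polynomially in $n$. Since $a\le1$ and $\langle\mu\rangle\langle\eta\rangle$ is bounded, the terms with $\mu\ne0$ contribute $O(t^{14})$.

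\emph{Type (II).} The pair $\mu=\frac15(0,1,2,3,4)$, $\eta=\frac15(1,2,3,4,5)$ lies in $\mathcal P_{\rm II}$ and has $\varepsilon=30-10-10$. So $S_{\rm II}\ge(t)_5^2\,t^{10}$.

For any model of type (II) the $\mu_i$ are strictly increasing. By \eqref{eq:model} and \eqref{eq:bounds}, the coefficient $\varphi_{ij}^r$ is divisible by $\varpi$ whenever $ij$ is strictly greater than a pair occurring in the bound for $\eta_r$. These are $9+8+6+4+2=29$ conditions. In addition $\varpi^2$ divides $\varphi_{45}^1$, since $\mu_{45}-\mu_{12}\ge\frac65$.

These $30$ conditions depend only on the flags spanned modulo $\varpi$ by $e_5,e_4,\dots$ and by $f_5,f_4,\dots$. For the last condition this holds because all $\varphi_{i4}^1$, $\varphi_{i5}^1$ and $\varphi_{45}^r$ are already divisible by $\varpi$. Hence $S_{\rm II}\le([5]!)^2\,t^{30}=t^{10}+O(t^{11})$.
\end{proof}

\section{Application to curves over $\Qb$}\label{sec:global}

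\begin{proof}[Proof of Theorem \ref{thm:global}]
We use Ekedahl's sieve in the following form \cite[Lemmas 20 and 21]{PS99}. For each prime $p$ let $U_p\subset\Zb_p^n$ be a set whose boundary has measure zero. Suppose that there is a closed subscheme of $\mathbb A^n_{\Zb}$, with generic fibre of codimension at least two, which contains the reduction of $U_p$ for almost all $p$. Then the integer vectors lying in no $U_p$ have density $\prod_p(1-\vol U_p)$.

Let $U_p\subset\Zb_p^{50}$ be the set of matrices whose Pfaffians have no non-trivial common zero over $\Qb_p$. Solubility is locally constant in smooth proper families, so the boundary of $U_p$ has measure zero. A geometrically integral curve of arithmetic genus one over $\Fb_p$ has a smooth rational point. By Hensel's lemma, $U_p$ therefore reduces into the closed set of matrices which are not injective, or whose image $N$ is such that $C_N$ is not a geometrically integral curve.

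The non-injective matrices have codimension six. For the second locus, work in characteristic zero and take a Lefschetz pencil of hyperplane sections of a smooth quintic del Pezzo surface $\Gr(2,5)\cap\Pb^5$. Its members have at most one node. They are irreducible, since a decomposition $A+B$ of an anticanonical curve has even intersection number $A\cdot B=2-2p_a(A)$. So this pencil is a complete curve in $\Gr(5,10)$ which avoids the locus in question. Every non-zero effective divisor on $\Gr(5,10)$ is ample, so the locus has codimension at least two.

The sieve now gives the density $\prod_pR(p)$ for solubility at all finite places. The matrices which do not define a smooth curve have density zero, and a real curve of odd degree has a real point. Finally, each $R(p)$ is positive, because smooth soluble curves form a non-empty open set. Since $1-R(p)=O(p^{-5})$, the product is positive.
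\end{proof}

\end{document}
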